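\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\Kb}{\overline K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
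\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\AST}{AST}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\MMT}{MMT}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Algebraic Sato-Tate group and Hecke orbits modulo $p$]
{Algebraic Sato-Tate group, $l$-adic monodromy group and Hecke orbits modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field. The unipotent elements of its $l$-adic monodromy group, and those of its Mumford-Tate group, generate two groups of Hecke operators. Without assuming the Mumford-Tate conjecture, we prove that the two Hecke orbits of $A$ have the same Zariski closure modulo a prime $v$. This holds for all large $l$, and for all $v$ satisfying a condition which has density one when the monodromy group is connected. We deduce an unconditional formula for the algebraic Sato-Tate group of Banaszak and Kedlaya: over $\Q_l$, it is generated by the symplectic part of the $l$-adic monodromy group and the geometric monodromy group of this closure.
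\end{abstract}

\maketitle

\section{Introduction}

Serre \cite{Se94} attaches to a motive over a number field a compact Lie group which should govern the distribution of its Frobenius elements. For an abelian variety $A$ over a number field $K$, there are two candidates for the underlying algebraic group. The first is the symplectic part $G_{l,K,1}^{\alg}$ of the Zariski closure $G_{l,K}^{\alg}$ of the $l$-adic Galois image. The second is the motivic Serre group, which Banaszak and Kedlaya \cite[\S 11]{BK} take as the algebraic Sato-Tate group $\AST_K(A)$. One has
\begin{equation}\label{inclusion}
G_{l,K,1}^{\alg}\subseteq \AST_K(A)_{\Q_l},
\end{equation}
and the algebraic Sato-Tate conjecture predicts equality. By Cantoral Farf\'an and Commelin \cite{CC}, equality is equivalent to the Mumford-Tate conjecture. For arbitrary $A$, the identity components of the two sides are known to have the same commutant \cite{Fa} and the same connected center \cite{Va}, \cite{UY}. Equality is known in many cases where such information leaves only one possible group; see \cite{Pi}.

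This paper shows how to recover the right side of \eqref{inclusion} from the left side and one reduction of $A$, with no condition on the endomorphisms or on the type of the groups. The unipotent elements of $G_{l,K}^{\alg}(\Q_l)$ generate a group of Hecke operators. Take the orbit of $A$ under this group, reduce it modulo a prime $v$, and let $Z_v$ be its Zariski closure in the moduli space. We prove that $Z_v$ is also the closure of the orbit defined in the same way by the Mumford-Tate group (Theorem \ref{main}). Consequently $Z_v$ is irreducible, and its connected geometric monodromy group satisfies
\begin{equation}\label{formula}
\AST_K(A)_{\Q_l}=G_{l,K,1}^{\alg}\cdot \Mon(Z_v)
\end{equation}
(Theorem \ref{AST formula}). Here $l$ is any sufficiently large prime, and $v\nmid l$ is any prime of good reduction whose Frobenius element has infinite order in each simple factor of the adjoint Mumford-Tate group over $\Q_l$.

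This falls short of equality in \eqref{inclusion}, which we do not prove. Theorem \ref{main} is a prediction of the Mumford-Tate conjecture which we establish unconditionally. By \eqref{formula}, what remains of the conjecture is the inclusion $\Mon(Z_v)\subseteq G_{l,K}^{\alg}$ for one pair $(l,v)$, a statement in which Hodge theory does not appear.

The closest earlier results concern Hecke orbits. Chai \cite{Ch1}, \cite{Ch2} proved the density of ordinary Hecke orbits in the Siegel moduli space and computed the monodromy of Hecke-stable subvarieties, and van Hoften \cite{vH} proved density for ordinary orbits on Shimura varieties of Hodge type. In those works the acting group comes from a Shimura datum, whereas ours is not known to be defined over $\Q$. Richard and Yafaev \cite{RY} study Galois orbits inside Hecke orbits in the complex topology, without the Mumford-Tate conjecture. Our proof uses an auxiliary function, as in transcendence theory. The idea of strengthening such arguments by passing to covers of large level is taken from Ellenberg, Lawrence and Venkatesh \cite{ELV}. The paper is arranged as follows.
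\medskip

In chapter 2, we define the two Hecke orbits and state the conditions on $l$ and $v$.
\medskip

In chapter 3, we attach a stabilizer and an invariant measure to each subvariety of the closure of the larger orbit, in both characteristics.
\medskip

In chapter 4, we prove a zero estimate for the smaller orbit in characteristic $0$ (Proposition \ref{zero estimate}). The descent on dimension follows Masser and W\"ustholz \cite{MW}, and the comparison of degrees of Hecke translates is in the spirit of Edixhoven and Yafaev \cite{EY}.
\medskip

In chapter 5, we show that if the smaller orbit is not dense modulo $v$, then at large level it lies on a subvariety of unusually small degree (Proposition \ref{small mass}). We use a height function of the kind introduced by Eskin, Margulis and Mozes \cite{EMM}.
\medskip

In chapter 6, we count the conditions which make a modular form highly divisible along such a subvariety, and we construct many modular forms of small height.
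\medskip

In chapter 7, we combine these results with the product formula to prove Theorem \ref{main}.
\medskip

In chapter 8, we derive \eqref{formula} and a criterion for a Tate class to be a linear combination of Hodge classes (Corollary \ref{criterion}).

\section{Hecke orbits associated with $l$-adic representations}

Let $K\subset\Kb\subset\C$ be a number field and let $A/K$ be a polarized abelian variety of dimension $g\ge2$. Let $(V,\psi)$ be the polarized Hodge structure on $H_1(A(\C),\Q)$, and let $\rho_l:G_K\to\GSp(V_l)$ be the $l$-adic representation. Put
\[
G:=(G_{l,K}^{\alg})^{\circ},\qquad M:=\MT(V,\psi)^{\rm der}.
\]
Let $M_1,M_2,\dots$ be the almost simple factors of $M_{\Q_l}$ over $\Q_l$, and write $\fm=\bigoplus\fm_i$ for the Lie algebras. For a semisimple group $N$ over $\Q_l$, let $N(\Q_l)^+$ be the subgroup generated by the unipotent elements.

\begin{remark}\label{known}
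We use the following facts.
\begin{itemize}
\item[(1)] $G\subseteq\MT(V,\psi)_{\Q_l}$ \cite[I]{DMOS}.
\item[(2)] $G$ is reductive, with commutant $\End(A_{\Kb})\otimes\Q_l$ \cite{Fa}. Hence every linear map commuting with $G$ commutes with $\MT(V,\psi)$.
\item[(3)] $\rho_l(G_K)$ is open in $G_{l,K}^{\alg}(\Q_l)$, and $G$ contains the homotheties \cite{Bo}.
\end{itemize}
\end{remark}

Fix a connected semisimple normal subgroup $N$ of $G$; the main example is $N=G^{\rm der}$. Put
\[
\cN:=N(\Q_l)^+\ \subseteq\ \cM:=M(\Q_l)^+ .
\]
Fix a prime $v\nmid l$ of good reduction, of residue characteristic $p$, and an extension of $v$ to $\Kb$, with residue field $\Fb$. From now on we assume:
\begin{itemize}
\item[(a)] $\cN$ has nontrivial image in each $M_i^{\ad}$.
\item[(b)] A positive power of $\rho_l(\Fr_v)$ which lies in $G$ has image of infinite order in each $M_i^{\ad}$.
\end{itemize}

\begin{remark}\label{hypotheses}
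By Remark \ref{known}(2), the center of $G$ centralizes $M_i$ but $G$ does not. So $G^{\rm der}$ has nontrivial image in each $M_i^{\ad}$. For large $l$ the group $G$ has a reductive model over $\Z_l$ \cite{Wi}, and so is quasi-split. Hence (a) holds for $N=G^{\rm der}$ and all large $l$.

Torsion elements of a compact $l$-adic Lie group have bounded order. So if $G_{l,K}^{\alg}$ is connected, the Frobenius elements violating (b) lie in a proper closed subvariety stable under conjugation. By the Chebotarev theorem, (b) then holds for a set of $v$ of density one.
\end{remark}

By (a) each $M_i$ is isotropic. Therefore $\cM$ is the image of $\widetilde M(\Q_l)$, where $\widetilde M$ is the simply connected cover \cite[\S7.2]{PR}. It is open in $M(\Q_l)$ and is the almost direct product of the groups $\cM_i:=M_i(\Q_l)^+$.

Choose a lattice $\Lambda\subset V$ which is self-dual for $\psi$, and an integer $n\ge3$ prime to $lp$. Let $X_m$ be the moduli scheme over $\Z[1/nl]$ of principally polarized abelian varieties of dimension $g$ with a symplectic similitude level structure of level $nl^m$. Let $\cK_m\subseteq\GSp(\Lambda\otimes\Z_l)$ be the principal congruence subgroup of level $l^m$. Then $X_\infty:=\varprojlim X_m$ is a pro-\'etale $\cK_m$-torsor over $X_m$, and $\GSp(V_l)$ acts on it from the right through isogenies.

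For $b\in\Sp(V_l)$, let $|b|$ be the least $r\ge0$ such that $l^rb$ preserves $\Lambda\otimes\Z_l$. Then
\begin{equation}\label{length}
|b^{-1}|=|b|,\qquad |bb'|\le|b|+|b'|,\qquad b^{-1}\cK_{m+2|b|}\,b\subseteq\cK_m .
\end{equation}
Put $B_r:=\{b\in\cN:|b|\le r\}$.

The lattice $\Lambda$ defines an abelian variety isogenous to $A_{\Kb}$, with a tautological level structure, and hence a point $x\in X_\infty(\Kb)$. Until the end of chapter 7 we may replace $K$ by a finite extension. We may thus assume that $G_{l,K}^{\alg}=G$ and that
\begin{equation}\label{Galois action}
\sigma(xb)=x\rho_l(\sigma)b\qquad(\sigma\in G_K,\ b\in\GSp(V_l)).
\end{equation}
All the points $xb$ are integral and unramified at $v$. Let $\bar x\in X_\infty(\Fb)$ be the reduction of $x$.

\begin{definition}\label{closures}
Let $S\subseteq X_{\infty,\Kb}$ be the Zariski closure of $x\cM$. Let
\[
Z_v\subseteq T_v\subseteq X_{\infty,\Fb}
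\]
be the Zariski closures of $\bar x\cN$ and $\bar x\cM$ respectively. For a closed subset $W$ of a geometric fiber of $X_\infty$, we write $W_m$ for its image in $X_m$, and $\dim W:=\dim W_0$.
\end{definition}

We want to prove that $Z_v=T_v$. This is trivial if $M=1$, so we assume $M\neq1$ until the end of chapter 7.

\begin{remark}\label{Shimura}
The variety $S$ is the image of the tower of connected Shimura varieties for $\widetilde M$ through $x$, with a fixed neat level away from $l$. Indeed, each $\Q$-simple factor of $\widetilde M$ is noncompact both at $\infty$ and at $l$, so strong approximation \cite[Theorem 7.12]{PR} applies at each of these places. At $\infty$ it shows that the tower is connected and stable under $\widetilde M(\Q_l)$. At $l$ it shows that the orbit of $x$ is dense.

Each member of the tower is finite over $X_0$. Hence $S$ is irreducible, and its stabilizer $\Pi$ in $\cK_0$ contains $\cM\cap\cK_0$ with finite index.
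\end{remark}

\begin{remark}\label{compactifications}
Let $\cE$ be the Hodge bundle on $X_m$; it is equivariant for the Hecke action. We use the following results from \cite[IV.6.7, V.2.5, V.5.8]{FC}.
\begin{itemize}
\item[(1)] $X_m$ has a projective minimal compactification $X_m^*$, on which $\det\cE$ is ample. The transition maps and the Hecke maps extend to finite morphisms preserving $\det\cE$.
\item[(2)] $X_m$ has a smooth projective toroidal compactification $\overline X_m\to X_m^*$. The bundle $\cE$ extends to it, and $\Omega^1_{\overline X_m}(\log)\cong\Sym^2\cE$.
\end{itemize}
Since $g\ge2$, sections over $X_m$ of tensor constructions on $\cE$ extend to $\overline X_m$ by Koecher's principle; see \cite{La}.

Fix a power $\cL$ of $\det\cE$ such that $(\Sym^2\cE)^\vee\otimes\cL$ is globally generated on $X_0$, and such that sections $\phi_0,\dots,\phi_{\beta}$ of $\cL$ embed $X_2^*$ in projective space over $\Z[1/nl]$. Let $h$ be the corresponding Weil height. It is bounded above by a linear function of the Faltings height, and the Faltings height changes by at most $\frac12\log\deg$ under an isogeny \cite[\S\S3--4]{Fa}. Therefore
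\begin{equation}\label{height}
h(xb)\le C(1+|b|)\qquad(b\in\Sp(V_l)).
\end{equation}
\end{remark}

Here and below $C,c,\delta,\theta$ denote positive constants. They may depend on the fixed data, but not on the varying levels, weights, group elements, sections or subvarieties. The constants $C,c,\delta$ may change from one statement to the next.

\section{Subvarieties and their stabilizers}

In this chapter $T$ is either $S$ or $T_v$, and $x_T$ is $x$ or $\bar x$ accordingly. Put $U_m:=\cM\cap\cK_m$.

\begin{lemma}\label{fibers}
There is $m_0\ge2$ such that for $m\ge m_0$ the geometric fibers of $T\to T_m$ are $U_m$-orbits.
\end{lemma}

\begin{proof}
Let $R\subset\Kb$ be the strict henselization of the local ring of $K$ at $v$. The orbit $x\cM$ consists of $R$-points. Its closure $\mathcal S$ in $X_{\infty,R}$ has geometric generic fiber $S$, and its special fiber contains $T_v$.

Let $\mathcal S'$ be the normalization of the image of $\mathcal S$ in $X_{0,R}$. The pullback of $X_\infty$ to $\mathcal S'$ contains a $\Pi$-torsor which maps onto $\mathcal S$. Two points of this torsor over the same point of $X_0$ have a relative position in $\Pi\backslash\cK_0/\Pi$. This position is constant on each of the finitely many connected components of $\mathcal S'\times_{X_{0,R}}\mathcal S'$.

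Hence $\{\kappa\in\cK_0:\mathcal S\kappa\cap\mathcal S\ne\emptyset\}$ is a finite union of double cosets of $\Pi$, each of them closed. By Remark \ref{Shimura}, $U_0$ is open in this set. So for large $m$ the set meets $\cK_m$ exactly in $U_m$.
\end{proof}

Fix such an $m_0$ and put $U:=U_{m_0}$. The index $[U:U_m]$ lies between two constant multiples of $l^{m\dim M}$. The \emph{degree} of a closed subset of a geometric fiber of $X_m$ is the sum of the $\cL$-degrees of the closures in $X_m^*$ of all its irreducible components.

\begin{definition}
If $W\subseteq T$ is closed and $U_m$-invariant, with $m\ge m_0$, put
\[
\mass(W):=\deg(W_m)/[U:U_m].
\]
\end{definition}

By Lemma \ref{fibers} this is independent of $m$. Also, $U_m$ acts transitively on the irreducible components of $W$ over a given component of $W_m$.

\begin{lemma}\label{mass}
The mass has the following properties.
\begin{itemize}
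\item[1.] $\mass(Wb)=\mass(W)$ for $b\in\cM$.
\item[2.] If $W$ is the common zero locus in $T$ of a set of sections of $\cL^k$ on some $X_m$, with $k\ge1$, then $\mass(W)\le Ck^{\dim T}$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Take $m$ large and $m':=m+2|b|$. The map $b:W_{m'}\to(Wb)_m$ preserves $\cL$ and has degree $[bU_mb^{-1}:U_{m'}]$. This equals $[U_m:U_{m'}]$ because $\cM$ is unimodular.

2. This is B\'ezout's inequality: the sum of $k^{\dim Y}\deg Y$ over the components $Y$ does not increase when we intersect with the zero locus of a section of $\cL^k$.
\end{proof}

\begin{definition}
Let $Y\subseteq T$ be closed and irreducible. Let $\Sigma\subseteq\cM$ be its stabilizer, which is a closed subgroup, and put $\fs:=\Lie\Sigma$. We identify $\Sigma\backslash\cM$ with the set of translates of $Y$. For a compact open set $\cO\subseteq\Sigma\backslash\cM$, let $\nu(\cO)$ be the mass of the union of the translates in $\cO$.
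\end{definition}

Distinct $U_m$-orbits of translates have distinct images in $T_m$, all of the same dimension. So $\nu$ is additive, and by Lemma \ref{mass} it defines an $\cM$-invariant measure. In particular $\Sigma$ is unimodular. The measure of a $U$-orbit is the degree of a subvariety, so
\begin{equation}\label{at least one}
\nu(YbU)\ge1\qquad(b\in\cM).
\end{equation}

Let $\mathfrak f:=\Lie G$ if $T=S$, and $\mathfrak f:=\Q_l\cdot\log\rho_l(\Fr_v)$ if $T=T_v$.

\begin{lemma}\label{stabilizer}
Suppose that $Y$ contains a point $y=x_Tb$ with $b\in\cM$.
\begin{itemize}
\item[1.] $\Ad(s)\xi-\xi\in\fs$ for all $s\in\Sigma$ and $\xi\in\Ad(b^{-1})\mathfrak f$.
\item[2.] If $\fm_i\subseteq\fs$, then either $\cM_i\subseteq\Sigma$, or $\Sigma$ acts on $\fm_i$ through a bounded group.
\end{itemize}
\end{lemma}

\begin{proof}
1. The absolute Galois group of $K$, or of its residue field, acts on $y$ by $\sigma(y)=y\rho'(\sigma)$, where $\rho':=b^{-1}\rho_lb$. Only finitely many components of the preimage of $Y_0$ in $X_\infty$ pass through $y$, since $Y_0$ has finitely many branches there. So for some $m$, the variety $Y$ is the only component of the preimage of $Y_m$ through $y$.

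All $\sigma$ in some open subgroup preserve $Y_m$ and satisfy $\rho'(\sigma)\in\cK_m$. For these $\sigma$ we get $\sigma(Y)=Y\rho'(\sigma)$. The Galois action commutes with $\cM$, so $\sigma(Y)$ has stabilizer $\Sigma$. Hence $\rho'(\sigma)$ normalizes $\Sigma$, and $s\rho'(\sigma)s^{-1}\rho'(\sigma)^{-1}\in\Sigma$. Now differentiate.

2. The group $\Sigma\cap\cM_i$ is open in $\cM_i$ and normal in $\Sigma$. By a theorem of Tits \cite{Pr}, a proper open subgroup of $\cM_i$ is compact. In that case its logarithm is a compact subset spanning $\fm_i$, and it is stable under $\Sigma$.
\end{proof}

\section{Hecke orbits in characteristic $0$}

In this chapter $T=S$.

\begin{lemma}\label{growth}
Let $Y\subsetneq S$ be closed and irreducible, and suppose that $Y$ meets $x\cN$. Then $\nu(YB_rU)\ge c\,l^{\delta r}$ for all $r\ge0$, with $c,\delta$ independent of $Y$.
\end{lemma}

\begin{proof}
The variety $Y$ contains a point isogenous to $A$. So its generic Mumford-Tate group is that of $S$, namely $\MT(V,\psi)$. The connected algebraic monodromy group of a polarized variation of Hodge structure is normal in the derived group of the generic Mumford-Tate group \cite[Theorem 1]{An}. We apply this to the smooth locus of $Y_{m_0}$, whose $l$-adic monodromy group is $\Sigma\cap U$. It shows that the Lie algebra of the Zariski closure of $\Sigma\cap U$ is an ideal of $\fm$. Since $\fs$ is an ideal of this ideal, $\fs$ is an ideal of $\fm$.

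Suppose $\fm_i\not\subseteq\fs$. By Lemma \ref{stabilizer}.1, with $b\in\cN$, the group $\Sigma$ fixes the projection of $\Lie G$ to $\fm_i$. By Remark \ref{known}(2), it therefore acts trivially on $\fm_i$.

Let $\cM'$ be the product of the $\cM_i$ contained in $\Sigma$, and use a bar for images in $\overline\cM:=\cM/\cM'$. The preceding paragraph and Lemma \ref{stabilizer}.2 show that $\overline\Sigma$ is compact. Moreover $\overline\cM\ne1$, since otherwise $Y$ would contain $x\cM$. By uniqueness of invariant measures on $\overline\Sigma\backslash\overline\cM$, there is $c_Y>0$ with
\[
\nu(YBU)=c_Y\cdot\#(\overline\Sigma\,\overline B\,\overline U/\overline U)
\qquad\text{for every compact }B\subset\cM .
\]
There are finitely many possibilities for $\overline\cM$, and each has finitely many conjugacy classes of maximal compact subgroups. So $\overline\Sigma$ has an orbit of at most $C$ elements in $\overline\cM/\overline U$. By \eqref{at least one}, $c_Y\ge1/C$.

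By (a) there is a unipotent one-parameter subgroup $u:\Q_l\to\cN$ with nontrivial image in $\overline\cM$. The preimage of $\overline U$ under $u$ is compact, and $u(l^{-t}\Z_l)\subseteq B_{C(t+1)}$ for $t\ge 0$. Hence $\#(\overline B_r\overline U/\overline U)\ge c\,l^{\delta r}$.
\end{proof}

\begin{proposition}\label{zero estimate}
Let $m\ge m_0$ and $k\ge1$. Let $F$ be a section of $\cL^k$ on $X_{m,\Kb}$ which does not vanish identically on $S$. If $F$ vanishes on $xB_r$, then $r\le C(m+\log k)$.
\end{proposition}

\begin{proof}
For $t\le r$ put
\[
W(t):=\{y\in S:F(yb)=0\text{ for all }b\in B_t\}.
\]
This set contains $x$, is $U_{m+2t}$-invariant, and has mass at most $Ck^d$, where $d:=\dim S$. Let $d(t)$ be the largest dimension of a component of $W(t)$ meeting $x\cN$. It is nonincreasing in $t$ and lies between $0$ and $d-1$.

Put $t_0:=0$ and $t_{i+1}:=t_i+\lceil C_1(m+t_i+\log k)\rceil$, with $C_1$ a large constant. It suffices to show that $r<t_d$. If not, then $d(t_i)=d(t_{i+1})$ for some $i<d$. Choose a component $Y$ of $W(t_{i+1})$ of this dimension which meets $x\cN$.

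For $b\in B_{t_{i+1}-t_i}$, the translate $Yb$ lies in $W(t_i)$, meets $x\cN$, and has dimension $d(t_i)$. So it is a component of $W(t_i)$. Lemma \ref{growth} gives
\[
c\,l^{\delta(t_{i+1}-t_i)}\le\nu(YB_{t_{i+1}-t_i}U)\le[U:U_{m+2t_i}]\cdot Ck^d .
\]
This is false when $C_1$ is large enough.
\end{proof}

\section{Hecke orbits in characteristic $p$}

In this chapter $T=T_v$. Here $\fs$ need not be an ideal, and we prove only a statement on average. By (a), the simply connected cover of $N$ has a cocharacter $\lambda$ over $\Q_l$ with nontrivial image in every $M_i^{\ad}$. Let $a\in\cN$ be the image of $\lambda(l)$.

\begin{lemma}\label{decay}
Let $Y\subseteq T_v$ be closed and irreducible. Suppose that $Y$ meets $\bar x\cM$ and that $\Sigma\ne\cM$. Then for every $U$-invariant compact set $\cO\subseteq\Sigma\backslash\cM$ and every integer $t\ge0$,
\[
\nu(\cO\cap\cO a^{-t})\le C\,l^{-\theta t}\,\nu(\cO),
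\]
with $C,\theta$ independent of $Y$, $\cO$ and $t$.
\end{lemma}

\begin{proof}
Let $E$ be the sum of the nontrivial irreducible $M$-submodules of the exterior algebra of $\fm$. Give it the norm defined by a $U$-stable lattice. We first show that some nonzero vector of $E$ has a bounded $\Sigma$-orbit $\Xi$. There are three cases.
\begin{itemize}
\item Suppose $\fs$ is not an ideal. A generator of $\bigwedge^{\dim\fs}\fs$ is then not $M$-invariant. Since $\Sigma$ is unimodular, it multiplies this generator by units. Take its component in $E$.
\item Suppose $\fs$ is an ideal not containing some $\fm_i$. By Lemma \ref{stabilizer}.1, $\Sigma$ fixes the projection to $\fm_i$ of an $\cM$-conjugate of $\log\rho_l(\Fr_v)$. This projection is nonzero by (b).
\item Suppose $\fs=\fm$. Some $\cM_i$ is not contained in $\Sigma$, and Lemma \ref{stabilizer}.2 applies.
\end{itemize}

Let $\pi_+$ and $\pi_-$ be the projections of $E$ onto the sums of the positive and the negative weight spaces of $\lambda$. On each irreducible submodule, $\lambda$ acts nontrivially and with determinant one, so weights of both signs occur. Hence for $w\ne0$ the functions $\kappa\mapsto\pi_\pm(\kappa^{-1}w)$ vanish on no nonempty open subset of $U$.

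Since $\fm$ is spanned by nilpotent elements, finitely many charts made from products of unipotent one-parameter subgroups cover $U$. In these charts our functions are polynomials of bounded degree. For such a polynomial $f$ on a ball, the set where $|f|\le\varepsilon\sup|f|$ has measure at most $C\varepsilon^{2\theta}$, for some $\theta>0$; see \cite[\S2]{KT}. Using also the compactness of the unit sphere of $E$, we obtain
\[
\int_U\|\pi_\pm(\kappa^{-1}w)\|^{-\theta}\,d\kappa\le C\|w\|^{-\theta},
\]
where $d\kappa$ is the Haar probability measure. Moreover $\|a^{\mp t}w\|\ge c\,l^t\|\pi_\pm(w)\|$.

Define a positive $U$-invariant function on $\Sigma\backslash\cM$ by
\[
f(\Sigma b):=\Bigl(\max_{w\in\Xi}\|b^{-1}w\|\Bigr)^{-\theta}.
\]
Applying the last two estimates to a vector $b^{-1}w$ of maximal norm gives
\begin{equation}\label{contraction}
\int_Uf(z\kappa a^{\pm t})\,d\kappa\le C\,l^{-\theta t}f(z)\qquad(z\in\Sigma\backslash\cM).
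\end{equation}
By the Cauchy-Schwarz inequality and the invariance of $\nu$,
\[
\nu(\cO\cap\cO a^{-t})^2\le\int_{\cO}\frac{f(za^{t})}{f(z)}\,d\nu(z)\cdot\int_{\cO}\frac{f(za^{-t})}{f(z)}\,d\nu(z).
\]
As $\cO$, $\nu$ and $f$ are $U$-invariant, \eqref{contraction} bounds each factor by $C\,l^{-\theta t}\nu(\cO)$.
\end{proof}

\begin{corollary}\label{irreducible}
The variety $T_v$ is irreducible.
\end{corollary}

\begin{proof}
Let $Y$ be a component through $\bar x$. Its translates are components of $T_v$, so they form finitely many $U$-orbits. If $\Sigma\ne\cM$, then Lemma \ref{decay} with $\cO=\Sigma\backslash\cM$ gives a contradiction. So $Y$ contains $\bar x\cM$.
\end{proof}

\begin{proposition}\label{small mass}
Let $\Omega\subseteq\bar x\cM$ satisfy $\Omega a\subseteq\Omega$, and suppose that $\Omega U$ is not dense in $T_v$. Then for every large $m$ there is a closed $U_m$-invariant set $P$ with
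\[
\Omega\subseteq P\subseteq T_v,\qquad\mass(P)\le C\,l^{-\delta m}.
\]
It may be chosen stable under every semilinear automorphism of $T_v$ which commutes with $\cM$ and preserves $\Omega$.
\end{proposition}

\begin{proof}
Fix an integer $s\ge1$. For $e=\dim T_v,\dots,0,-1$ we construct closed sets $P,Q$ with $\Omega\subseteq P\cup Q$, such that:
\begin{itemize}
\item[(i)] $P$ is $U_r$-invariant for some $r\le Cs$, and $\mass(P)\le C\,l^{-s}$;
\item[(ii)] $Q\ne T_v$ is $U$-invariant, $\dim Q\le e$, and $\mass(Q)\le l^{Cs}$.
\end{itemize}
We start with $P=\emptyset$ and $Q$ the closure of $\Omega U$.

Suppose $P,Q$ are given for some $e\ge0$. Discard the $U$-orbits of components of $Q$ which do not meet $\Omega$. Every remaining component meets $\bar x\cM$. None is $\cM$-stable, because $Q\ne T_v$. For every $t\ge0$ we have
\[
\Omega\subseteq P\cup Pa^{-t}\cup(Q\cap Qa^{-t}).
\]
Write $Q\cap Qa^{-t}=P'\cup Q'$, where $P'$ is the union of the components of dimension $e$ and $Q'$ is the union of the others. Both sets are invariant under $U_{m_0+2t|a|}$.

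The components of $P'$ are common components of $Q$ and $Qa^{-t}$. Group the $e$-dimensional components of $Q$ by their $\cM$-orbits, apply Lemma \ref{decay} to each group, and add. This gives
\[
\mass(P')\le C\,l^{-\theta t}\mass(Q).
\]
So we can choose $t\le Cs$ with $\mass(P')\le l^{-s}$.

A closed subset of projective space is cut out by forms whose degree is the degree of the subset. Hence $Q$ is cut out by sections of some $\cL^k$ with $k\le l^{Cs}$, and so is $Q\cap Qa^{-t}$. By Lemma \ref{mass},
\[
\mass(Q'U)\le[U:U_{m_0+2t|a|}]\cdot Ck^{\dim T_v}\le l^{Cs}.
\]
The pair $P\cup Pa^{-t}\cup P'$, $Q'U$ therefore satisfies (i) and (ii) for $e-1$.

For $e=-1$ the set $Q$ is empty. The constants have changed only a bounded number of times, so we may take $s=\lfloor\delta m\rfloor$ for a small $\delta$. Every step respects the automorphisms in the statement.
\end{proof}

\section{Modular forms of large level}

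Let $\cO_v$ be the ring of integers of $K_v$, with uniformizer $\varpi$ and residue field $\F_q$. Let $\breve\cO$ be the completion of its maximal unramified extension. Put $d_X:=g(g+1)/2$. The point of the next bound is that it is linear in $\Delta$ and uniform in $m$.

\begin{proposition}\label{count}
Let $m\ge2$ and $j,k\ge1$. Let $Y\subseteq X_{m,\F_q}$ be a reduced closed subscheme of degree $\Delta$. Then $H^0(X_{m,\cO_v},\cL^k)$ has a submodule of colength at most
\[
C\Delta\,(j+k)^{2d_X+2}
\]
whose elements have values divisible by $\varpi^j$ at all points of $X_m(\breve\cO)$ reducing into $Y$.
\end{proposition}

\begin{proof}
We may assume that $Y$ is irreducible. Extend all sections to $\overline X:=\overline X_m$. Let $Y'$ be the normalization of the closure of $Y$ in $\overline X$, and let $Y''$ be its smooth locus.

For $z\in Y''(\Fb)$, let $\fn_z$ be the maximal ideal of $\overline X_{\breve\cO}$ at the image of $z$. For $0\le r\le i$ put
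\[
I_z^{i,r}:=\varpi^{i-r}\fn_z^r+\fn_z^{i+1},\qquad I_z^{i,-1}:=\fn_z^{i+1}=I_z^{i+1,i+1}.
\]
Then $I_z^{i,r}/I_z^{i,r-1}$ is the fiber of $\Sym^r\Omega^1_{\overline X}$ at $z$. Let $\mathcal F^{i,r}$ be the module of sections lying in $I_z^{i,r}\cL^k$ for every $z\in Y''(\Fb)$. Each $F\in\mathcal F^{i,r}$ has a symbol in the fiber of $\Sym^r\Omega^1_{\overline X}\otimes\cL^k$ at each $z$. We claim that these symbols form a regular section on $Y''$.

Choose \'etale coordinates $t$ on $\overline X$ and a local trivialization of $\cL$. Let $\partial^{[\alpha]}$ denote the divided derivatives. For $|\alpha|=r$, the coefficient of $dt^\alpha$ in the symbol is
\[
\varpi^{r-i}\,\partial^{[\alpha]}F(y)\bmod\varpi,
\]
where $y\in\overline X(\breve\cO)$ is any lift of the image of $z$. Locally, $Y''$ lifts to a smooth formal scheme over $\cO_v$, and the map to $\overline X$ lifts as well. The pullback of $\partial^{[\alpha]}F$ to this lift is divisible by $\varpi^{i-r}$ at every $\breve\cO$-point. As the special fiber is reduced, it is divisible by $\varpi^{i-r}$ as a function. This proves the claim.

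The complement of $Y''$ in the normal variety $Y'$ has codimension at least $2$. So we obtain an injection
\begin{equation}\label{symbol}
\mathcal F^{i,r}/\mathcal F^{i,r-1}\hookrightarrow H^0\bigl(Y',\Sym^r\Omega^1_{\overline X}\otimes\cL^k\bigr).
\end{equation}
By Remark \ref{compactifications}, there is a map $\Omega^1_{\overline X}\to\Sym^2\cE\to\cL^{\oplus d_X}$ which is an isomorphism at the generic point of $Y$. So the target of \eqref{symbol} embeds in a sum of at most $(r+1)^{d_X}$ copies of $H^0(Y',\cL^{r+k})$.

A globally generated big line bundle $\mathcal H$ on an irreducible projective variety of dimension $e$ over $\Fb$ satisfies $h^0(\mathcal H)\le(\mathcal H^e)+e$. This is because a nondegenerate projective variety has degree greater than its codimension. Applying it to each geometric component of $Y'$ gives
\[
h^0(Y',\cL^{r+k})\le C\Delta(r+k)^{d_X}.
\]
Summing over $0\le r\le i<j$ shows that $\mathcal F^{j,j}$ has colength at most the stated bound.

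A section in $\mathcal F^{j,j}$ has multiplicity at least $j$ at a dense set of closed points of $Y_{\Fb}$. By upper semicontinuity of multiplicity on the regular excellent scheme $\overline X_{\breve\cO}$, the same holds at every closed point of $Y_{\Fb}$. This gives the divisibility.
\end{proof}

We now construct sections out of $\phi_0,\dots,\phi_\beta$. Write $\Lambda=\Lambda^+\oplus\Lambda^-$ with Lagrangian summands, and let $\tau\in\Sp(V_l)$ act on $\Lambda^\pm$ by $l^{\mp1}$. Fix representatives $\kappa\in\Sp(\Lambda\otimes\Z_l)$ for the elements of $\Sp(\Lambda/l^2\Lambda)$, and put $e_0:=l^{8g^2}$.

\begin{definition}\label{monomial}
Let $m=2r+2$ with $r\ge1$. Let $J_m$ be the set of the elements $\kappa\tau^i$ with $1\le i\le r$. Let $\zeta$ be the function on $X_m$ given by the Weil pairing of a fixed hyperbolic pair in $\Lambda/l^m\Lambda$; its values are primitive $l^m$-th roots of unity. A \emph{monomial of level $m$} is a section
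\[
y\longmapsto\zeta(y)^{\alpha}\prod_{b\in J_m}\mu_b(yb),
\]
where $\alpha\in\Z$ and each $\mu_b$ is a monomial of degree $e_0$ in $\phi_0,\dots,\phi_\beta$.
\end{definition}

By \eqref{length}, a monomial is a section of $\cL^{k_m}$ on $X_m$, defined over $\Z[1/nl]$, where $k_m:=e_0\#J_m\le Cm$.

\begin{lemma}\label{many}
Let $\Theta\subseteq\cK_2$ be a closed subgroup containing an open subgroup of the homotheties. The restrictions of the monomials of level $m$ to $x\Theta$ span a $\Kb$-vector space of dimension at least $c\,l^{m\dim\Theta}$.
\end{lemma}

\begin{proof}
For $i\ge1$, call $\gamma,\gamma'\in\Theta$ \emph{$i$-equivalent} if $\gamma^{-1}\gamma'\in(1+l^2\Z_l)\cK_{2i}$. There is a single $1$-class, and each $i$-class is a union of at most $e_0$ classes for $i+1$. The map $\Theta\to X_2(\Kb)$ given by $\gamma\mapsto x\gamma\kappa\tau^i$ is constant on $(i+1)$-classes.

We claim that these maps, for varying $\kappa$, separate the $(i+1)$-classes within an $i$-class. Write $\gamma^{-1}\gamma'=u(1+l^{2i}\xi)$ with $u\in1+l^2\Z_l$ and $\xi$ integral. The element $(\kappa\tau^i)^{-1}\gamma^{-1}\gamma'\kappa\tau^i$ lies in $\cK_0$, which acts freely on $X_\infty$. So if $\gamma$ and $\gamma'$ have the same image, this element lies in $\cK_2$. That forces $\xi$ to preserve $\kappa\Lambda^+$ modulo $l^2$. If this holds for all $\kappa$, then $\xi$ preserves every Lagrangian summand of $\Lambda/l^2\Lambda$, and hence every summand of rank one. Thus $\xi$ is scalar modulo $l^2$, and the claim follows.

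Fix an $(r+1)$-class $\mathfrak c$. For each $i\le r$, consider the $(i+1)$-classes which lie in the $i$-class of $\mathfrak c$ and do not contain $\mathfrak c$. For each of them, the claim provides some $\kappa$ and a linear form in $\phi_0(y\kappa\tau^i),\dots,\phi_\beta(y\kappa\tau^i)$ which vanishes on it but not on $\mathfrak c$. Multiply these forms together. Then multiply by further linear forms, nonzero on $\mathfrak c$, until the degree is $e_0$ for each $b\in J_m$. The result is a linear combination of monomials whose support in $x\Theta$ is exactly $x\mathfrak c$.

There are at least $c\,l^{m(\dim\Theta-1)}$ classes $\mathfrak c$. A homothety $u$ changes $\zeta$ into $\zeta^{u^2}$, so $\zeta$ takes at least $c\,l^m$ values on each class. Multiplying by powers of $\zeta$ gives the lemma.
\end{proof}

\section{Comparison of the two Hecke orbits}

\begin{theorem}\label{main}
Assume conditions {\rm(a)} and {\rm(b)} of chapter 2. Then $Z_v=T_v$. That is, the reductions modulo $v$ of the orbits of $A$ under $N(\Q_l)^+$ and under $M(\Q_l)^+$ have the same Zariski closure in $X_{m,\Fb}$ for every $m$.
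\end{theorem}

\begin{proof}
Suppose that $Z_v\ne T_v$. Then their images differ at some finite level. After increasing $m_0$, we may assume that $Z_vU\ne T_v$.

Let $Z$ be the connected center of $G$. By Remark \ref{known}, it commutes with $M$ and meets it in a finite group. By the same remark, we may enlarge $K$ so that
\[
\rho_l(G_K)=\Gamma_1\times\Gamma_2,
\]
where $\Gamma_1\subseteq U$ is open in $G^{\rm der}(\Q_l)$ and $\Gamma_2\subseteq\cK_2$ is open in $Z(\Q_l)$. Put
\[
\Theta:=U\Gamma_2,\qquad D:=\dim\Theta=\dim M+\dim Z.
\]
Let $m$ be a large even integer.
\medskip

\noindent\emph{Step 1. The reductions lie on a subvariety of small degree.}
Since $\Gamma_1$ normalizes $\cN$, the set $\Omega:=\bar x\Gamma_1\cN=\bar x\cN\Gamma_1$ is stable under $a$ and contained in $Z_vU$. Let $P$ be the set given by Proposition \ref{small mass}, and let $Y$ be the image of $P\Gamma_2$ in $X_{m,\Fb}$. Then
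\begin{equation}\label{degree of Y}
\deg Y\le[\Gamma_2:\Gamma_2\cap\cK_m]\,[U:U_m]\,\mass(P)\le C\,l^{m(D-\delta)}.
\end{equation}
By \eqref{Galois action}, every $G_K$-conjugate of every point of $x\cN$ reduces into $Y$.

Write $\rho_l(\Fr_v)=\gamma_1\gamma_2$ with $\gamma_i\in\Gamma_i$. The semilinear automorphism $y\mapsto\Fr_v(y)\gamma_2^{-1}$ commutes with $\cM$ and sends $\bar x$ to $\bar x\gamma_1$. So it preserves $T_v$ and $\Omega$, and hence $P$. Therefore $Y$ is defined over $\F_q$.
\medskip

\noindent\emph{Step 2. The auxiliary modular form.}
By Lemma \ref{many}, we can choose $R_m:=\lceil c\,l^{mD}\rceil$ monomials of level $m$ which are linearly independent on $x\Theta$. Apply Proposition \ref{count} to $Y$, with $k=k_m$ and $j=m^3$. By \eqref{degree of Y}, the resulting submodule has colength at most $m^Cl^{m(D-\delta)}$. So its index is less than $2^{R_m}$ for large $m$.

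Hence two different subsets of our monomials have sums which are congruent modulo this submodule. Let $F$ be the difference of these sums. It lies in the submodule, has coefficients $0$ and $\pm1$, and is nonzero at some point of $x\Theta\subseteq S\Gamma_2$. By \eqref{Galois action}, the varieties $S\gamma$ with $\gamma\in\Gamma_2$ are Galois conjugates of $S$. As $F$ is defined over $\Q$, it does not vanish identically on $S$.
\medskip

\noindent\emph{Step 3. The product formula.}
Let $y\in xB_r$ with $r:=\lfloor m^{3/2}\rfloor$, and suppose that $F(y)\ne0$. Let $L/K$ be a finite extension over which the image of $y$ in $X_m$ is defined. For a place $w$ of $L$, put
\[
\|F(y)\|_w:=\frac{|F(y)|_w}{\prod_{b\in J_m}\max_i|\phi_i(yb)|_w^{e_0}} .
\]
This is at most $R_m$ if $w$ is archimedean, and at most $1$ if $w$ is finite.

If $w\mid v$, then $y$ is integral and unramified at $w$, and it reduces into $Y$ by Step 1. The $\phi_i$ generate $\cL$, and the Hecke action on $\cL$ is defined over $\Z[1/nl]$. So the choice of $F$ gives $\|F(y)\|_w\le|\varpi|_w^{m^3}$. The product formula and \eqref{height} now yield
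\[
\frac{m^3\log q}{[K:\Q]}\le\log R_m+e_0\sum_{b\in J_m}h(yb)\le Cm^{5/2}.
\]
This is impossible for large $m$. Hence $F$ vanishes on $xB_r$.

By Proposition \ref{zero estimate}, $\lfloor m^{3/2}\rfloor\le C(m+\log k_m)$. Since $k_m\le Cm$, this is a contradiction for large $m$.
\end{proof}

\section{The algebraic Sato-Tate group}

We return to the original field $K$, so $G_{l,K}^{\alg}$ may be disconnected. Let $\MMT_K(A)$ be the motivic Galois group of $A$ for absolute Hodge cycles. As in \cite[\S11]{BK}, put
\[
\AST_K(A):=\MMT_K(A)\cap\Sp_{(V,\psi)}.
\]
By Theorem \ref{main} and Corollary \ref{irreducible}, $Z_v$ is irreducible. Its stabilizer in $\cK_0$ is therefore the geometric $l$-adic monodromy group of the universal abelian scheme over the smooth locus of $(Z_v)_0$.

\begin{definition}
Let $\Mon(Z_v)\subseteq\GSp_{(V_l,\psi_l)}$ be the identity component of the Zariski closure of this stabilizer.
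\end{definition}

\begin{theorem}\label{AST formula}
Assume conditions {\rm(a)} and {\rm(b)} of chapter 2. Then:
\begin{align}
\Mon(Z_v)&=\MT(V,\psi)^{\rm der}_{\Q_l},\label{Mon is M}\\
\MMT_K(A)_{\Q_l}&=G_{l,K}^{\alg}\cdot\Mon(Z_v),\label{MMT}\\
\AST_K(A)_{\Q_l}&=G_{l,K,1}^{\alg}\cdot\Mon(Z_v).\label{AST}
\end{align}
In particular, $\Mon(Z_v)$ comes from a group over $\Q$ which is independent of $l$ and $v$.
\end{theorem}

\begin{proof}
If $M=1$, then $Z_v$ is a point and \eqref{Mon is M} is clear. Otherwise, Theorem \ref{main} and Lemma \ref{fibers} show that the stabilizer of $Z_v$ in $\cK_{m_0}$ is $U$. This group is Zariski dense in $M_{\Q_l}$, which gives \eqref{Mon is M}.

The groups $G$ and $\MT(V,\psi)_{\Q_l}$ have the same connected center \cite[Theorem 1.3.1]{Va}, \cite{UY}. So $\MT(V,\psi)_{\Q_l}=G\cdot M_{\Q_l}$. Hodge classes on abelian varieties are absolute Hodge. Hence $\MMT_K(A)^\circ=\MT(V,\psi)$, and $\rho_l$ maps $G_K$ onto the group of components of $\MMT_K(A)$ \cite[I, Theorem 2.11; II, Proposition 6.23]{DMOS}. This gives \eqref{MMT}. Since $M$ lies in the symplectic group, intersecting \eqref{MMT} with that group gives \eqref{AST}.
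\end{proof}

\begin{corollary}\label{criterion}
Assume {\rm(a)} and {\rm(b)}.
\begin{itemize}
\item[1.] An $l$-adic Tate class on a power of $A_{\Kb}$ is a $\Q_l$-linear combination of Hodge classes if and only if it is fixed by $\Mon(Z_v)$.
\item[2.] The Mumford-Tate conjecture for $A$ at $l$, equality in \eqref{inclusion}, and the inclusion $\Mon(Z_v)\subseteq G_{l,K}^{\alg}$ are equivalent.
\end{itemize}
\end{corollary}

\begin{proof}
Tate classes are the invariants of $G$, and Hodge classes span the invariants of $\MT(V,\psi)_{\Q_l}=G\cdot\Mon(Z_v)$. This proves 1. Statement 2 follows from the same equality and \eqref{AST}.
\end{proof}

\begin{corollary}
Assume {\rm(a)} and {\rm(b)}, and suppose that $A$ is ordinary at $v$. Then $\MT(V,\psi)=\GSp_{(V,\psi)}$ if and only if the image of $\bar x\cN$ is Zariski dense in a connected component of $X_{0,\Fb}$.
\end{corollary}

\begin{proof}
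A connected component of $X_{0,\Fb}$ has full symplectic monodromy \cite[IV.6.8]{FC}. So density implies $M=\Sp_{(V,\psi)}$ by \eqref{Mon is M}. Conversely, the $l$-power Hecke orbit of an ordinary point is dense in the Siegel moduli space \cite[Theorem 2]{Ch1}. So if $M=\Sp_{(V,\psi)}$, then $\dim T_v=d_X$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Some condition on $v$ is needed in Theorem \ref{AST formula}: if $A$ is supersingular at $v$, then $(Z_v)_0$ is finite and its geometric monodromy is trivial.

The Mumford-Tate conjecture for an abelian variety is independent of $l$ \cite[Theorem 4.3]{LP}. So to obtain equality in \eqref{inclusion} for every $l$, it suffices to verify the inclusion in Corollary \ref{criterion} for one pair $(l,v)$ satisfying (a) and (b). Such pairs exist for every $A$ by Remark \ref{hypotheses}.
\end{remark}

\begin{thebibliography}{DMOS}

\bibitem[An]{An} Y. Andr\'e, \emph{Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

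\bibitem[BK]{BK} G. Banaszak, K. S. Kedlaya, \emph{Motivic Serre group, algebraic Sato-Tate group and Sato-Tate conjecture}, arXiv:1506.02177.

\bibitem[Bo]{Bo} F. Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $l$-adiques}, C. R. Acad. Sci. Paris \textbf{290} (1980), 701--703.

\bibitem[CC]{CC} V. Cantoral Farf\'an, J. Commelin, \emph{The Mumford-Tate conjecture implies the algebraic Sato-Tate conjecture of Banaszak and Kedlaya}, arXiv:1905.04086.

\bibitem[Ch1]{Ch1} C.-L. Chai, \emph{Every ordinary symplectic isogeny class in positive characteristic is dense in the moduli}, Invent. Math. \textbf{121} (1995), 439--479.

\bibitem[Ch2]{Ch2} C.-L. Chai, \emph{Monodromy of Hecke-invariant subvarieties}, Pure Appl. Math. Q. \textbf{1} (2005), 291--303.

\bibitem[DMOS]{DMOS} P. Deligne, J. S. Milne, A. Ogus, K.-y. Shih, \emph{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. 900, Springer, 1982.

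\bibitem[EY]{EY} B. Edixhoven, A. Yafaev, \emph{Subvarieties of Shimura varieties}, Ann. of Math. \textbf{157} (2003), 621--645.

\bibitem[ELV]{ELV} J. Ellenberg, B. Lawrence, A. Venkatesh, \emph{Sparsity of integral points on moduli spaces of varieties}, Int. Math. Res. Not. (2023).

\bibitem[EMM]{EMM} A. Eskin, G. Margulis, S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. \textbf{147} (1998), 93--141.

\bibitem[Fa]{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[FC]{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[vH]{vH} P. van Hoften, \emph{On the ordinary Hecke orbit conjecture}, Algebra Number Theory \textbf{18} (2024).

\bibitem[KT]{KT} D. Kleinbock, G. Tomanov, \emph{Flows on $S$-arithmetic homogeneous spaces and applications to metric Diophantine approximation}, Comment. Math. Helv. \textbf{82} (2007), 519--581.

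\bibitem[La]{La} K.-W. Lan, \emph{Higher Koecher's principle}, Math. Res. Lett. \textbf{23} (2016), 163--199.

\bibitem[LP]{LP} M. Larsen, R. Pink, \emph{Abelian varieties, $l$-adic representations, and $l$-independence}, Math. Ann. \textbf{302} (1995), 561--579.

\bibitem[MW]{MW} D. W. Masser, G. W\"ustholz, \emph{Zero estimates on group varieties I}, Invent. Math. \textbf{64} (1981), 489--516.

\bibitem[Pi]{Pi} R. Pink, \emph{$l$-adic algebraic monodromy groups, cocharacters, and the Mumford-Tate conjecture}, J. Reine Angew. Math. \textbf{495} (1998), 187--237.

\bibitem[PR]{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Pr]{Pr} G. Prasad, \emph{Elementary proof of a theorem of Bruhat-Tits-Rousseau and of a theorem of Tits}, Bull. Soc. Math. France \textbf{110} (1982), 197--202.

\bibitem[RY]{RY} R. Richard, A. Yafaev, \emph{Inner Galois equidistribution in $S$-Hecke orbits}, preprint, 2017.

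\bibitem[Se94]{Se94} J.-P. Serre, \emph{Propri\'et\'es conjecturales des groupes de Galois motiviques et des repr\'esentations $l$-adiques}, Proc. Sympos. Pure Math. \textbf{55}, Part 1 (1994), 377--400.

\bibitem[UY]{UY} E. Ullmo, A. Yafaev, \emph{Mumford-Tate and generalised Shafarevich conjectures}, Ann. Math. Qu\'e. \textbf{37} (2013), 255--284.

\bibitem[Va]{Va} A. Vasiu, \emph{Some cases of the Mumford-Tate conjecture and Shimura varieties}, Indiana Univ. Math. J. \textbf{57} (2008), 1--75.

\bibitem[Wi]{Wi} J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. \textbf{553} (2002), 1--16.

\end{thebibliography}

\end{document}
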